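\documentclass[letterpaper,10pt,leqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ep}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
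\newcommand{\ve}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The renormalized Chern-Simons invariant]{The renormalized Chern-Simons invariant of geometrically finite hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We renormalize the Chern-Simons invariant for all geometrically finite hyperbolic 3-manifolds of infinite volume, including those with rank one cusps. Along an equidistant foliation, the complex volume has an exact expansion with four terms. We then remove the dependence on the frame and on the foliation: the renormalized complex volume defines a canonical vector in the Deligne pairing of the log canonical bundle of the conformal boundary. This vector varies holomorphically, and it is continuous when curves on the boundary are pinched to rank one cusps.
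\end{abstract}
\maketitle

\section{Introduction}

The \emph{renormalized volume} of a manifold of infinite volume is the constant term in the expansion of the volumes of an equidistant exhaustion. It goes back to Henningson and Skenderis~\cite{HS} and Graham~\cite{Gr}. For convex-cocompact hyperbolic $3$-manifolds it was developed by Takhtajan and Teo~\cite{TT} and by Krasnov and Schlenker~\cite{KS}, using the surfaces of Epstein~\cite{Ep}. Guillarmou, Moroianu and Rochon~\cite{GMR} extended it to geometrically finite manifolds with rank one cusps; see also~\cite{PT}.

The imaginary companion of the volume is the \emph{Chern-Simons invariant}~\cite{CS}. The frame bundle of a hyperbolic $3$-manifold carries a closed complex $3$-form $\Xi$ such that, for every frame $s$ with coframe $(\theta^i)$ and Levi-Civita connection form $\omega$,
\begin{equation}\label{E:Y}
s^*\Xi=d\mathrm{vol}+d\gamma+i\pi^2\,\cs(\omega),\qquad \gamma=-\tfrac14\sum_{\mathrm{cyc}}\theta^i\wedge\omega^j_k .
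\end{equation}
This is Lemma~3.1 of Yoshida~\cite{Yo}. We follow the normalization of~\cite{Le}, in which $\Xi$ is $4i\pi^2$ times the $\mathrm{PSL}_2(\C)$-Chern-Simons form. The integral of $s^*\Xi$ is the \emph{complex volume}.

In infinite volume, the Chern-Simons invariant was renormalized by Guillarmou and Moroianu~\cite{GM}, for manifolds without rank one cusps and frames that are even to first order at infinity. They expected their results to hold for all geometrically finite manifolds, but left rank one cusps open. McIntyre and Park~\cite{MP} treated Schottky manifolds with singular frames. Lee~\cite{Le} found the asymptotics for convex-cocompact manifolds and \emph{constant} frames, and expressed the divergent term through the mean curvature and torsion of a Weitzenb\"ock connection. His invariant depends on the frame, of which there is no canonical choice. In this paper we allow all cusps, we drop the convergence condition on the frame, and we obtain an invariant that involves no choice.

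The paper is organized as follows. Section~\ref{S:asym} contains the asymptotics. Rank one cusps cause a topological difficulty: in general every frame must rotate along the short loops of the cusps, so that its connection form is unbounded (Remark~\ref{R:spin}). We use frames whose rotation has zero mean, and call them \emph{balanced} (Definition~\ref{D:bal}). On a convex-cocompact manifold every frame is balanced.

\begin{main}\label{M:A}
Let $M$ be an oriented geometrically finite hyperbolic $3$-manifold of infinite volume, with conformal boundary $X$. Let $h$ be an admissible metric on $X$ (Definition~\ref{D:adm}), for instance the Poincar\'e metric, and let $\{C_r\}_{r\ge r_0}$ be the associated equidistant exhaustion by submanifolds of finite volume. Then $M$ has constant balanced frames. For each such frame $s$ there is a real number $\CS^{\mathrm R}(M,h,s)$ such that, for every $r\ge r_0$,
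\begin{equation}\label{E:A}
\begin{aligned}
\int_{C_r}s^*\Xi={}&W(M,h)+i\pi^2\,\CS^{\mathrm R}(M,h,s)\\
&-\frac{e^r}{4}\int_X\bigl(H(s^\infty)\,da+i\tau(s^\infty)\bigr)-\pi\chi(X)\,r+e^{-r}J(s^\infty).
\end{aligned}
\end{equation}
Here $W(M,h)$ is the constant term in the expansion of $\Vol(C_r)$. The function $H$ and the $2$-form $\tau$ are the Weitzenb\"ock mean curvature and torsion of the frame $s^\infty$ at infinity, and $J$ is the integral~\eqref{E:J}.
\end{main}

\noindent In particular, $\int_{C_r}\cs(\omega)+\frac{e^r}{4\pi^2}\int_X\tau(s^\infty)$ converges to $\CS^{\mathrm R}(M,h,s)$. For convex-cocompact $M$, this gives Theorems~A and~B and Corollary~C of~\cite{Le}, with the exact remainder. (The metric at infinity there is $2h$, which accounts for a factor $\sqrt2$.)

In Section~\ref{S:frames} we turn to frames that need not be constant. A frame $s$ on $C_r$ has a boundary value $s_r$, which we regard as a frame at infinity. Put
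\begin{equation}\label{E:V}
V_r(s)=\int_{C_r}s^*\Xi+\frac{e^r}{4}\int_X\bigl(H(s_r)\,da+i\tau(s_r)\bigr)+\pi\chi(X)\,r-e^{-r}J(s_r).
\end{equation}
Let $D$ be the divisor of punctures of $X$, let $K$ be the canonical bundle of its compactification, and let $\LL(X)=\langle K(D),K(D)\rangle$ be the Deligne pairing. This is a complex line, and $h$ gives it a norm.

\begin{main}\label{M:B}
There is a nonzero vector $Z(M)\in\LL(X)$, depending only on $M$, such that
\begin{equation}\label{E:B}
Z(M)=\exp\Bigl(-\frac2\pi V_r(s)\Bigr)\,[s_r]
\end{equation}
for every admissible metric $h$, every $r\ge r_0$, and every balanced frame $s$ on $C_r$. Here $[s_r]\in\LL(X)$ is a unit vector determined by $h$ and the boundary values of $s$ (Definition~\ref{D:vec}). Moreover, $\|Z(M)\|_h=\exp(-\frac2\pi W(M,h))$.
\end{main}

\noindent This replaces constancy by a necessary and sufficient condition: for an arbitrary frame on a convex-cocompact manifold, $V_r(s)$ converges if and only if $[s_r]$ does. For example, it suffices that $s_r$ converge in $C^1$, at any rate (Remark~\ref{R:conv}).

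Section~\ref{S:var} completes the proof of Theorem~\ref{M:B} and describes how $Z(M)$ depends on $M$.

\begin{main}\label{M:C}
The vector $Z(M)$ has the following two properties.
\begin{enumerate}
\item[(a)] It is a holomorphic section of $\LL$ over every holomorphic family of quasiconformal deformations of $M$.
\item[(b)] If manifolds $M_n$ without rank one cusps pinch to $M$ (Definition~\ref{D:pinch}), then $Z(M_n)\to Z(M)$ in the sense of Proposition~\ref{P:pinch}.
\end{enumerate}
\end{main}

\noindent In the setting of~\cite{Le}, the vector can be turned into a number.

\begin{maincor}\label{M:D}
Every convex-cocompact hyperbolic $3$-manifold $M$ of infinite volume has an invariant $F(M)\in\C^*$, holomorphic in $M$, such that for every conformal metric $h$ on $X$,
\begin{equation}\label{E:D}
\frac{\det'\Delta_h}{\mathrm{Area}(h)\det N}=c\,\exp\Bigl(\frac{W(M,h)}{3\pi}\Bigr)|F(M)|^{1/6}.
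\end{equation}
Here $N$ is the Gram matrix of the holomorphic $1$-forms normalized by $M$, the area is multiplied over the components of $X$, and $c$ depends only on the topology of $X$. The number $-\frac1{2\pi}\arg F(M)\in\R/\Z$ is a Chern-Simons invariant that depends on neither a frame nor a foliation.
\end{maincor}

Without rank one cusps, Theorem~\ref{M:C}(a) and Corollary~\ref{M:D} are explicit forms of ideas that are already in the literature. Guillarmou and Moroianu~\cite{GM} made the exponentiated complex volume a holomorphic section of a line bundle defined by frames. For Schottky groups they related this bundle to the determinant bundle through Zograf's formula~\cite{Zo}, which is the Schottky case of~\eqref{E:D}; see also~\cite{MP,Ic}. Aldrovandi~\cite{Al} related the Liouville action to the Deligne pairing. Eriksson, Freixas i Montplet and Wentworth~\cite{EFW} identified the complex Chern-Simons bundle of a compact surface with that pairing, obtained holomorphic trivializations on Schottky and quasi-Fuchsian spaces, and recovered the results of~\cite{GM}. In that case our contribution is the pointwise identity~\eqref{E:B}. With rank one cusps, as far as we know, only the real part had been treated; its continuity under degeneration is studied in~\cite{GMR,VP}. The idea of using frames with singularities is due to Meyerhoff~\cite{Me} and Yoshida~\cite{Yo}, and frames defined by a holomorphic $1$-form appear in~\cite{MP}.

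\subsubsection*{Notations and conventions}
Frames are smooth, oriented and orthonormal. We orient $X$ as the boundary of $M$, which is opposite to its complex orientation. The area form and the curvature of $h$ are $da$ and $\kappa$, and ${*}df=f_x\,dy-f_y\,dx$. Chains are integral and piecewise smooth, and those supported in a set of lower dimension are ignored. The symbol $\delta$ denotes the derivative in a parameter.

\section{Asymptotics of complex volume}\label{S:asym}

\subsection{Setup}
Let $G=\mathrm{PSL}_2(\C)$ act on the upper half space $\HH=\{(z,t)\}$, where $z=x+iy$. Put
\[
n(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
\bar n(p)=\begin{pmatrix}1&0\\p&1\end{pmatrix},\qquad
a(w)=\begin{pmatrix}e^{-w/2}&0\\0&e^{w/2}\end{pmatrix}.
\]
We identify $g\in G$ with the image under $g$ of the frame $(\partial_x,\partial_y,\partial_t)$ at $(0,1)$. The frame bundle of $M=\Gamma\backslash\HH$ is then $\Gamma\backslash G$, with the right action of $\SO(3)=\mathrm{PSU}(2)\supset\SO(2)=\{a(i\psi)\}$. The \emph{vertical frame} is $s^{\mathrm v}=n(z)a(-\log t)$. Write
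\[
A=g^{-1}dg=\begin{pmatrix}\eta&\xi\\ \zeta&-\eta\end{pmatrix},\qquad
\Xi=i\eta\wedge\xi\wedge\zeta=-i\eta\wedge d\eta=\tfrac i6\tr A^3 .
\]
The coframe and the connection form are given by
\begin{equation}\label{E:dict}
\theta^1+i\theta^2=\xi+\bar\zeta,\quad \theta^3=2\re\eta,\quad
\omega^3_1+i\omega^3_2=\xi-\bar\zeta,\quad \omega^2_1=2\im\eta .
\end{equation}
From $dA=-A\wedge A$ one obtains the Polyakov-Wiegmann formula and the variation of $\Xi$ through flat forms $A$:
\begin{align}
(g_1g_2)^*\Xi&=g_1^*\Xi+g_2^*\Xi-\tfrac i2\,d\tr\bigl(g_1^{-1}dg_1\wedge dg_2\,g_2^{-1}\bigr),\label{E:PW}\\
\delta\Xi&=\tfrac i2\,d\tr(A\wedge\delta A).\label{E:delta}
\end{align}

From now on $M$ is geometrically finite and of infinite volume. Let $\Omega$ be the domain of discontinuity of $\Gamma$, so that $X=\Gamma\backslash\Omega$. Then $M\cup X$ is compact outside finitely many disjoint cusp neighborhoods; see~\cite{Bo} and Section~2.1 of~\cite{GMR}. After conjugation, a rank two cusp neighborhood is the quotient of $\{t>R_0\}$ by a lattice of translations. A rank one cusp neighborhood is the quotient of $\{y^2+t^2>R_0^2\}$ by $x\mapsto x+1$, and it contains two ends $\{\pm y>R_0\}$ of $X$.

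\begin{dfn}\label{D:adm}
A conformal metric $h=e^{2\varphi}|dz|^2$ on $X$ is \emph{admissible} if, in each end, $\varphi+\log|y|$ is bounded together with all its derivatives with respect to $y\partial_x$ and $y\partial_y$.
\end{dfn}

\noindent The Poincar\'e metric is admissible, since it has $\varphi=-\log|y-y_0|+O(e^{-2\pi|y|})$ for some $y_0$. For any admissible metric, $\varphi_x$ and its derivatives are $O(|y|^{-\infty})$. Indeed, $\partial_x^m\varphi$ has zero mean on each circle when $m\ge1$, so it is bounded by the maximum of $|\partial_x^{m+1}\varphi|$.

For $g=n(z)\bar n(p)a(w)$ we have
\[
\eta=p\,dz-\tfrac12dw,\qquad \xi=e^wdz,\qquad \zeta=e^{-w}(dp-p^2dz).
\]
Let $P\to X$ be the circle bundle of unit covectors $e^{\varphi+i\psi}dz$. The \emph{Epstein frames} are the maps
\[
\Ep_r\colon P\to\Gamma\backslash G,\qquad \Ep_r=n(z)\,\bar n(\varphi_z)\,a(\varphi+r+i\psi).
\]
They are well defined because $\Ep_r=\Ep_0\,a(r)$, and $\Ep_0$ is characterized by three invariant conditions: $g(0)=z$, the form $\xi$ is the given covector, and $\re\eta=0$. On $P$, the letters $\eta,\xi,\zeta$ denote the pullbacks by $\Ep_0$. Thus
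\begin{equation}\label{E:eta}
\eta=\tfrac i2({*}d\varphi-d\psi),\qquad d\eta=\tfrac i2\kappa\,da,\qquad \int_Xd\eta=i\pi\chi(X).
\end{equation}

\begin{lem}\label{L:fol}
There is $r_0$ such that the base points of the frames $\Ep_r$, for $r\ge r_0$, form embedded surfaces $S_r\cong X$ that foliate a collar of $X$. The region $C_r$ bounded by $S_r$ has finite volume, and in each rank one cusp it lies in a cone $t\ge c_r|y|$. Moreover, $|\zeta|/|\xi|$ is bounded, and $S_r$ has finite area and bounded second fundamental form.
\end{lem}

\noindent The proof is in Appendix~\ref{A:fol}. The $r$-lines of the collar are geodesics normal to $S_r$. The frame $\Ep_r$ is parallel along them, and its third vector is $-\partial_r$. The metric of $S_r$ is $|e^r\xi+e^{-r}\bar\zeta|^2$. If $M$ is convex-cocompact and $C$ is a convex submanifold as in~\cite{Le}, then the frames adapted to $\partial C$ satisfy $\re\eta=0$. Hence $C=C_0$ for the metric $h=|\xi|^2$, and we may take $r_0=0$.

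Let $\bar H$ be the mean curvature of $S_r$, with $\int\bar H\,da_r=-\frac d{dr}\mathrm{Area}(S_r)$. The $W$-volume~\cite{KS} is $W(C_r)=\Vol(C_r)+\frac14\int\bar H\,da_r$. The area is a linear combination of $e^{2r}$, $1$ and $e^{-2r}$, so $W(C_r)$ is $\Vol(C_r)$ with its exponential terms removed. We write $W(M,h)$ for its constant term.

On the collar in a rank one cusp, the coordinate $x$ of $\HH$ differs by $O(|y|^{-\infty})$ from the function $\re z$ of the endpoint $z\in X$ of the normal geodesic. Using a cut-off function on a slightly larger collar, we modify $x$ by this amount, so that the two agree on the collar.

Let $Q=(P\times\SO(3))/\SO(2)$. A frame $s$ along $S_r$ has the form $\Ep_r\cdot k$, and so defines a section $s_r$ of $Q$. As in~\cite{Le}, a frame on $M$ is \emph{constant} if $s_r=s^\infty$ does not depend on $r\ge r_0$.

\begin{dfn}\label{D:bal}
A frame $s$ on $C_r$ is \emph{balanced} if the following hold far enough in the cusps.
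\begin{enumerate}
\item[(a)] In a rank two cusp, $s=s^{\mathrm v}\cdot k(z)$ for some map $k$ from the torus to $\SO(3)$.
\item[(b)] In a rank one cusp, $s=\bar s\cdot k(x)$. Here $\bar s$ has bounded covariant derivative and equals $\Ep_r|_{\psi=0}$ on $S_r$, and $k\colon\R/\Z\to\SO(3)$ is a loop with $\oint dk\,k^{-1}=0$.
\end{enumerate}
A frame on $M$ is balanced if it is balanced on each $C_r$.
\end{dfn}

\begin{prop}\label{P:exist}
Constant balanced frames exist.
\end{prop}
\begin{proof}
On the collar in a rank one cusp, $\Ep_r|_{\psi=0}$ is obtained from $s^{\mathrm v}$ by a rotation through the angle $2\arctan(|\varphi_z|e^{-\varphi-r})$. Its logarithm is bounded and has bounded derivative. Cutting off the logarithm gives a frame $\bar s$ as in~(b).

Both classes in $\pi_1\SO(3)$ contain loops with $\oint dk\,k^{-1}=0$. For the nontrivial class, perform half-turns about two orthogonal axes, and then the two inverse half-turns in the same order. The angular velocities add up to zero, and the lift to $\SU(2)$ ends at the commutator of two anticommuting quaternions, which is $-1$.

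Now start from any frame on the parallelizable manifold $M$. On the cusp neighborhoods it is homotopic to frames of the forms (a) and~(b). On the collar it is homotopic to a frame that is parallel along the normal geodesics. We perform these homotopies in this order, with cut-off functions. The second does nothing far in the cusps, where $\bar s\cdot k(x)$ is already parallel along the normal geodesics.
\end{proof}

\begin{rmk}\label{R:spin}
The loops $k$ cannot be avoided. A frame determines a lift of $\Gamma$ to $\mathrm{SL}_2(\C)$, and bounded derivative in a cusp forces the parabolic generator to have trace $+2$. For a Fuchsian once-punctured torus group this generator is a commutator, which has trace $-2$ in every lift.
\end{rmk}

\subsection{The form $\Xi$ along the foliation}
For $k\in\SO(3)$, write
\[
dk\,k^{-1}=\begin{pmatrix}b_0&b\\-\bar b&-b_0\end{pmatrix},\qquad b_0\ \text{imaginary}.
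\]
A \emph{connection form} on a circle bundle will mean an invariant complex $1$-form that equals $-\frac i2d\psi$ on the fibers.

\begin{lem}\label{L:split}
Let $P$ be a circle bundle over a surface, and let $Q=(P\times\SO(3))/\SO(2)$. Let $\Ep\colon P\to\Gamma\backslash G$ be an $\SO(2)$-equivariant map, with forms $\eta,\xi,\zeta$. Then
\[
\Xi_0(\eta)=-i\eta\wedge d\eta+k^*\Xi-i\,d(\eta\wedge b_0),\qquad
\beta=\tfrac i2(\xi\wedge\bar b-\zeta\wedge b)
\]
are forms on $Q$, and the map $j=\Ep\cdot k\colon Q\to\Gamma\backslash G$ satisfies $j^*\Xi=\Xi_0(\eta)+d\beta$. For any other connection form $\eta'$,
\begin{equation}\label{E:change}
\Xi_0(\eta)=\Xi_0(\eta')-i\,d\bigl((\eta-\eta')\wedge(\eta'+b_0)\bigr).
\end{equation}
\end{lem}
\begin{proof}
The formula for $j^*\Xi$ is~\eqref{E:PW}. Under the action of $\SO(2)$, the forms $\xi$ and $b$ are multiplied by $e^{i\psi}$, the form $\zeta$ is multiplied by $e^{-i\psi}$, and $\eta+b_0$ is unchanged. Hence $\beta$ descends to $Q$, and so does $\Xi_0(\eta)$. Finally, $\upsilon=\eta-\eta'$, $d\eta$ and $d\eta'$ are pulled back from a surface. Therefore $\eta\wedge d\eta-\eta'\wedge d\eta'=\eta'\wedge d\upsilon=d(\upsilon\wedge\eta')$, which gives~\eqref{E:change}.
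\end{proof}

\noindent The form $\Xi_0(\eta)$ is closed. It is imaginary when $\eta$ is, and it is then $i\pi^2$ times the Chern-Simons form of the connection that $\eta$ induces on $Q$.

For the Epstein frames, including the variable $r$ replaces $(\eta,\xi,\zeta)$ by $(\eta-\frac12dr,\,e^r\xi,\,e^{-r}\zeta)$. So~\eqref{E:PW} gives, on $\R\times Q$,
\begin{equation}\label{E:collar}
(\Ep_r\cdot k)^*\Xi=\Xi_0(\eta)+\tfrac i2\,dr\wedge(d\eta-db_0)+d\beta_r,\qquad
\beta_r=\tfrac i2(e^r\xi\wedge\bar b-e^{-r}\zeta\wedge b).
\end{equation}

The coefficient of $e^r$ is the one found in~\cite{Le}. In the frame $\Ep_0$, the Weitzenb\"ock connection of $\Ep_0\cdot k$ has the matrix $-dk\,k^{-1}$. Identify tangent vectors of $X$ with complex numbers through $\xi$. By~\eqref{E:dict}, the Weingarten map of this connection for the outward normal is $Bv=2b(v)$. By definition, $H=\tr B$ and $\tau(v,v')=h(Bv,v')-h(Bv',v)$. Since $da=-\frac i2\xi\wedge\bar\xi$, we get $2\xi\wedge\bar b=iH\,da-\tau$. Hence, with
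\begin{equation}\label{E:J}
J(s_r)=-\frac i2\int_X\zeta\wedge b,
\end{equation}
the definition~\eqref{E:V} reads
\begin{equation}\label{E:V2}
V_r(s)=\int_{C_r}s^*\Xi-\int_Xs_r^*\beta_r+\pi\chi(X)\,r .
\end{equation}

\subsection{The integrals over the cusps}
Integrals over $C_r$ and $X$ are improper. We cut the rank two cusps along horotori, and the rank one cusps along annuli whose areas and boundary lengths tend to zero, and we pass to the limit. In a rank one cusp, the condition of zero mean says that $dk\,k^{-1}=d\Upsilon$ for a bounded function $\Upsilon$. If a $1$-form $\vartheta$ and its differential are bounded, then Stokes' theorem gives
\begin{equation}\label{E:parts}
\Bigl|\int_Y\vartheta\wedge d\Upsilon\Bigr|\le\mathrm{const}\cdot\bigl(\mathrm{Area}(Y)+\mathrm{Length}(\partial Y)\bigr)
\end{equation}
for every compact surface $Y$ in the cusp.

\begin{lem}\label{L:conv}
If $s$ is a balanced frame on $C_r$, then the integrals in~\eqref{E:V} converge and do not depend on the cuts. Moreover, $\re V_r(s)=W(C_r)+\pi\chi(X)r$.
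\end{lem}
\begin{proof}
In a rank one cusp, let $\bar A$ be the pullback of $A$ by $\bar s$. Both $\bar A$ and $d\bar A=-\bar A\wedge\bar A$ are bounded. By~\eqref{E:PW},
\[
s^*\Xi=\bar s^*\Xi-\tfrac i2\,d\tr(\bar A\wedge d\Upsilon).
\]
The first term is bounded on a region of finite volume. By~\eqref{E:parts}, the integral of the second over the region between two cuts is bounded by a constant times the area of its boundary, which tends to zero. The integrals of $\xi\wedge\bar b$ and $\zeta\wedge b$ converge by~\eqref{E:parts} as well, since $\xi$, $\zeta$ and their differentials are bounded with respect to $h$ when $\psi=0$. In a rank two cusp, \eqref{E:PW} shows that $s^*\Xi$ has a primitive whose integral over the horotorus $t=R$ is $O(1/R)$.

For the real part we use~\eqref{E:Y}. The form $\gamma$ is an $\SO(3)$-invariant bilinear expression in $\theta$ and $\omega$. So multiplying a frame by $k$ adds to $\gamma$ a term that is bilinear in $\theta$ and $dk\,k^{-1}$. The integral of $\gamma$ over the cuts therefore tends to zero, by~\eqref{E:parts} in rank one and directly in rank two. On $S_r$, the frame $\Ep_r$ has $\theta^3=0$ and
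\[
\gamma=\tfrac14\im\bigl((\theta^1-i\theta^2)\wedge(\omega^3_1+i\omega^3_2)\bigr)=\tfrac14\bar H\,da_r .
\]
Passing to $\Ep_r\cdot k$ amounts to adding $2b$ to the last factor. By~\eqref{E:dict}, this adds $\re\beta_r$ to $\gamma$. The claim now follows from~\eqref{E:V2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M:A}]
Existence is Proposition~\ref{P:exist}. Let $s$ be constant and balanced. Pull back~\eqref{E:collar} by $s^\infty$, and integrate over $[r_0,r]\times X'$, where $X'$ is $X$ with its ends cut off. The term $\Xi_0(\eta)$ becomes a $3$-form on a surface, so it vanishes. The form $\beta_r$ vanishes on $[r_0,r]\times\partial X'$. As $X'$ exhausts $X$, we have
\[
\int_{X'}(d\eta+db_0)=\int_{\partial X'}(\eta+b_0)\longrightarrow0,
\]
because $\oint\eta\to0$ and $\oint b_0=0$ in each end. Thus $\frac i2\int_X(d\eta-db_0)=i\int_Xd\eta=-\pi\chi(X)$ by~\eqref{E:eta}. It follows that $V_r(s)=V_{r_0}(s)$. By Lemma~\ref{L:conv}, the real part of this constant is $W(M,h)$. Writing its imaginary part as $\pi^2\CS^{\mathrm R}(M,h,s)$ gives~\eqref{E:A}.
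\end{proof}

\noindent In particular, $W(C_r)=W(M,h)-\pi\chi(X)r$. Hence $\re V_r(s)=W(M,h)$ for every balanced frame.

\section{Frames and the Deligne pairing}\label{S:frames}

\subsection{The Deligne pairing}
We recall the definition from~\cite{De}. For a meromorphic section $\alpha$ of $K(D)$, write $\dv\alpha=\sum n_q\,q$. The line $\LL(X)$ is generated by symbols $\langle\alpha,\alpha'\rangle$ of sections with disjoint divisors, subject to
\[
\langle\alpha,f\alpha'\rangle=f(\dv\alpha)\langle\alpha,\alpha'\rangle,\qquad
\langle f\alpha,\alpha'\rangle=f(\dv\alpha')\langle\alpha,\alpha'\rangle .
\]
Thus $\langle\alpha,\cdot\rangle$ identifies $\bigotimes K(D)_q^{n_q}$ with $\LL(X)$. In a holomorphic family these lines form a holomorphic line bundle, and the identifications are holomorphic.

Suppose that the divisors avoid $D$, and put $\ell=\log|\alpha|_h$. The norm is defined by
\[
\log\|\langle\alpha,\alpha'\rangle\|_h=\sum n_q\log|\alpha'(q)|_h-\frac1{2\pi}\int_X\ell\,\kappa\,da .
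\]
We have $\Delta\ell=\kappa+2\pi\sum n_q\delta_q$. So Green's formula, whose boundary terms at $|y|=R$ are $O(R^{-1}\log R)$, shows that this expression is symmetric in $\alpha$ and $\alpha'$. It is therefore compatible with both relations. If we choose a unit covector $e_q$ at each point of $\dv\alpha$, then
\begin{equation}\label{E:unit}
\ve_h(\alpha)=\exp\Bigl(\frac1{2\pi}\int_X\ell\,\kappa\,da\Bigr)\Bigl\langle\alpha,\bigotimes e_q^{n_q}\Bigr\rangle
\end{equation}
is a unit vector. Since $\sum n_q=-\chi(X)$, we have $\ve_{e^{2r}h}(\alpha)=e^{-2r\chi(X)}\ve_h(\alpha)$.

We call $\alpha$ \emph{generic} if it has the following two properties. Its zeros and poles in $X$ are simple, with at least two poles on each component. In the two ends of each rank one cusp, $\alpha=(c+O(e^{-2\pi|y|}))\,dz$ with the same constant $c\neq0$.

Generic forms with a prescribed number of poles on each component make up a nonempty connected complex manifold. Indeed, once the divisor $D'$ of poles is chosen, the residues at $D$ can be prescribed freely. So the sections of $K(D+D')$ with matching constants $c$ form a vector bundle over the connected space of divisors $D'$. As $K(D')$ has no base points, Bertini's theorem shows that the generic forms are the complement of a proper analytic subset. For the same reason, a generic form extends locally over any holomorphic family.

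\subsection{The vector of a frame at infinity}
Compactify the two ends of each rank one cusp with the coordinates $(x,1/y)$, and glue them along the circle $1/y=0$, which we call a \emph{seam}. Add one torus for each rank two cusp. The result is a closed surface $\Sigma$, oriented as the boundary of a compact core of $M$.

We extend $P$, and hence $Q$, over $\Sigma$ by using the trivialization $\psi=0$ near the seams and on the tori. By~\eqref{E:eta}, the form $\eta$ extends continuously across the seams. On the tori we put $\eta=-\frac i2d\psi$. For a balanced frame, the maps $k$ of Definition~\ref{D:bal} extend $s_r$ to a smooth section of $Q$ over $\Sigma$.

Let $\mathbb D\subset\SU(2)$ be the hemisphere of matrices whose upper right entry is real and nonnegative. We orient it so that its boundary is the circle $a(i\psi)$, $0\le\psi\le4\pi$. For $\lambda\in\C$, formula~\eqref{E:PW} shows that $\Xi$ pulls back under $(u,k)\mapsto a(u\lambda)k$ to $-\frac{i\lambda}2\,du\wedge db_0$. Since $\int_{\partial\mathbb D}b_0=-2\pi i$,
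\begin{equation}\label{E:cap}
\int_{[0,1]\times\mathbb D}(a(u\lambda)k)^*\Xi=-\pi\lambda .
\end{equation}
For $\lambda=4\pi i$ this chain covers $\SU(2)$ once, so $\int_{\SO(3)}\Xi=\pm2i\pi^2$. Both $\Gamma\backslash G\cong M\times\SO(3)$ and $Q\cong\Sigma\times\SO(3)$ have third homology generated by the fibers, up to torsion. Hence
\begin{equation}\label{E:periods}
\text{the periods of $\Xi$ on $\Gamma\backslash G$ and of $\Xi_0$ on $Q$ lie in $2i\pi^2\Z$.}
\end{equation}

Let $\alpha$ be generic, and put $\alpha=dz$ on the tori. Then $\alpha/|\alpha|$ is a smooth section of $P\subset Q$ over $\Sigma\setminus\dv\alpha$. Its closure $\Sigma^\alpha$ has boundary $\sum n_qP_q$, where $P_q$ is the fiber over $q$. So
\[
\fz_\alpha=2\Sigma^\alpha-\sum n_q\;e_q\cdot\mathbb D
\]
is a $2$-cycle in $Q$.

For any section $s_r$ of $Q$ there is a $3$-chain $\fb$ with $\partial\fb=\fz_\alpha-2s_r(\Sigma)$. To see this, trivialize $Q$ by $s_r$. The preimage of $\Sigma^\alpha$ in $\Sigma\times\SU(2)$, together with one lift of each hemisphere, is a cycle that projects to $\fz_\alpha$. Its class in $H_2(\Sigma\times\SU(2))=H_2(\Sigma)$ is $2[\Sigma]$.

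Since $\eta$ is only continuous at the seams, we use~\eqref{E:change} to define
\[
\int_\fb\Xi_0(\eta)=\int_\fb\Xi_0(\eta')-i\int_{\partial\fb}(\eta-\eta')\wedge(\eta'+b_0),
\]
where $\eta'$ is any smooth imaginary connection form. This does not depend on $\eta'$, because $\partial\fb$ has degree zero over $\Sigma$.

\begin{dfn}\label{D:vec}
We put $[s_r]=\exp\bigl(-\frac1\pi\int_\fb\Xi_0(\eta)\bigr)\,\ve_h(\alpha)\in\LL(X)$.
\end{dfn}

\noindent This is a unit vector, and by~\eqref{E:periods} it does not depend on $\fb$. Nor does it depend on the covectors $e_q$. Replacing $e_q$ by $e^{i\psi}e_q$ multiplies $\ve_h(\alpha)$ by $e^{in_q\psi}$, and by~\eqref{E:cap} it adds $i\pi n_q\psi$ to the integral. Independence of $\alpha$ will follow from Propositions~\ref{P:frame} and~\ref{P:alpha}.

\subsection{A formula without frames}
A \emph{thin annulus of scale $R$} in a rank one cusp is a piecewise smooth map
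\[
[0,1]\times\R/\Z\to\Gamma\backslash G,\qquad (u,x)\mapsto n(x)\,a(-\log R)\,f(u,x),
\]
where $f$ takes values in a fixed compact subset of $G$, $\partial_uf=O(1)$, and $\partial_xf=O(1/R)$. On it, $A(\partial_u)=O(1)$ and $A(\partial_x)=O(1/R)$.

Let $X_R$ be obtained by cutting each end of $X$ along a curve $y=y(x)$ of bounded slope, with $|y|$ comparable to $R$. Map the part of $\fz_\alpha$ over $X_R$ into $\Gamma\backslash G$ by $\Ep_0\cdot k$. In each rank one cusp, close it up with twice a thin annulus of scale $R$. One such annulus is obtained by interpolating $(z,p,w)$ linearly. In each rank two cusp, add twice the vertical frames over a horotorus. We obtain a $2$-cycle $\fz_R$ in $\Gamma\backslash G$. Suppose that it bounds a chain $\fc_R$, and put
\begin{equation}\label{E:Z}
Z(M,h,\alpha)=\lim_{R\to\infty}\exp\Bigl(-\frac1\pi\int_{\fc_R}\Xi\Bigr)\,\ve_h(\alpha).
\end{equation}
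By~\eqref{E:periods} and~\eqref{E:cap}, the choices of $\fc_R$ and $e_q$ do not matter. The heights of the horotori do not matter, since $\zeta=0$ on the vertical frames. By Lemma~\ref{L:thin}, other cuts and other annuli change the expression by a factor $1+O(1/R)$.

\begin{prop}\label{P:frame}
Let $r\ge r_0$, and let $s$ be a balanced frame on $C_r$. For the metric $e^{2r}h$, the cycles $\fz_R$ bound, the limit~\eqref{E:Z} exists, and
\[
Z(M,e^{2r}h,\alpha)=\exp\Bigl(-\frac2\pi V_r(s)\Bigr)[s_r].
\]
\end{prop}
\begin{proof}
Let $N_R$ be the compact part of $C_r$ cut off by the surfaces $y^2+t^2=R^2$ in rank one and $t=R$ in rank two. Identify $\partial N_R$ with $\Sigma$, so that $\partial N_R\cap S_r$ corresponds to $X_R$ and the function $x$ is preserved on the annuli. Define an equivariant, piecewise smooth map $P\to\Gamma\backslash G$ by $\Ep_r$ over $X_R$, by $\bar s$ on the annuli, and by $s^{\mathrm v}$ on the tori. Let $j_R$, $\eta_R$ and $\beta^R$ be the objects that Lemma~\ref{L:split} attaches to it.

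By construction, $j_R(s_r(\Sigma))=s(\partial N_R)$. Since $\bar s$ has bounded derivative and $t$ is comparable to $R$ on the annuli, $j_R(\fz_\alpha)$ is a cycle $\fz_R$ for the metric $e^{2r}h$. It bounds
\[
\fc_R=2s(N_R)+j_R(\fb).
\]
Choose $\eta'$ equal to $-\frac i2d\psi$ near the seams and on the tori. Lemma~\ref{L:split} gives
\[
\int_{j_R(\fb)}\Xi=\int_\fb\Xi_0(\eta')+\int_{\fz_\alpha-2s_r(\Sigma)}\bigl(\beta^R-i(\eta_R-\eta')\wedge(\eta'+b_0)\bigr).
\]
We examine the last integral over each part of $\Sigma$.

Over $X_R$ we have $\eta_R=\eta$ and $\beta^R=\beta_r$. The form $\beta_r$ vanishes on $\fz_\alpha$, since $b=0$ on $\Sigma^\alpha$ and $\xi=\zeta=0$ on the hemispheres.

Over an annulus, the integrand on $s_r(\Sigma)$ is $-\frac i2\tr(\bar A\wedge d\Upsilon)$, whose integral tends to zero by~\eqref{E:parts}. On $\Sigma^\alpha$ we have $b=0$ and $\eta'+b_0=-\frac i2\,d\arg(\alpha/dz)$, which is exponentially small.

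Over a torus, $\eta_R=\eta'$ and $\beta^R=O(1/R)$.

Therefore
\[
\lim_{R\to\infty}\int_{\fc_R}\Xi=2\int_{C_r}s^*\Xi-2\int_Xs_r^*\beta_r+\int_\fb\Xi_0(\eta)
=2V_r(s)-2\pi\chi(X)r+\int_\fb\Xi_0(\eta).
\]
The proposition follows, because $\ve_{e^{2r}h}(\alpha)=e^{-2r\chi(X)}\ve_h(\alpha)$.
\end{proof}

\section{Variation and degeneration}\label{S:var}

\subsection{Variation}
A chain in $\Gamma\backslash G$ is a finite complex with an equivariant map from a covering space to $G$. If the representation of $\Gamma$ and the boundary values are perturbed slightly, a partition of unity allows us to perturb the map accordingly, smoothly in any parameters. So a smooth family of cycles bounds if one of its members does, and~\eqref{E:delta} gives $\delta\int_\fc\Xi=\frac i2\int_{\partial\fc}\tr(A\wedge\delta A)$.

We apply this to $\fz_R$, closed up by linear interpolation. In the families below, $\delta A$ satisfies the same bounds as $A$ on the thin annuli, so these contribute $O(1/R)$. The horotori contribute nothing, since $\eta=\zeta=0$ on them. On the hemispheres $A=k^{-1}dk$ does not vary. Using $\xi\wedge\zeta=-d\eta$, we are left with
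\begin{equation}\label{E:var}
\delta\int_{\fc_R}\Xi=i\int_{X_R}\bigl(2\eta\wedge\delta\eta-d\,\delta\eta+2\zeta\wedge\delta\xi\bigr)+O(1/R),
\end{equation}
locally uniformly in the parameter. Here the forms are pulled back by $\alpha/|\alpha|$. Thus $\xi=e^{-\ell}\alpha$, and $\eta=-\frac i2{*}d\ell$ by~\eqref{E:eta} and the Cauchy-Riemann equations.

\begin{prop}\label{P:metric}
The vector $Z(M,h,\alpha)$ is defined for every admissible $h$, and it does not depend on $h$.
\end{prop}
\begin{proof}
Two admissible metrics are joined by a path $e^{2u\sigma}h$ of admissible metrics. Along it, $\delta\xi=\sigma\xi$, $\delta\ell=-\sigma$, and $\delta\eta=\frac i2{*}d\sigma$. The first two terms in~\eqref{E:var} are multiples of $d\ell\wedge d\sigma$ and $d{*}d\sigma$. Their integrals tend to zero by Stokes' theorem. The third term is $2\sigma\,d\eta$, so
\[
\delta\Bigl(-\frac1\pi\int_{\fc_R}\Xi\Bigr)\longrightarrow\frac1\pi\int_X\sigma\kappa\,da .
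\]
On the other hand, $\delta(\kappa\,da)=-\Delta\sigma\,da$ and $\delta e_q=\sigma(q)e_q$. By Green's formula,
\[
\delta\log\ve_h(\alpha)=-\frac1{2\pi}\int_X(\sigma\kappa+\ell\,\Delta\sigma)\,da+\sum n_q\sigma(q)=-\frac1\pi\int_X\sigma\kappa\,da .
\]
The two variations cancel, uniformly along the path. The limit~\eqref{E:Z} exists for one metric by Propositions~\ref{P:exist} and~\ref{P:frame}, so it exists for all, with the same value.
\end{proof}

We write $Z(M,\alpha)$ for this vector. By Proposition~\ref{P:frame} and Lemma~\ref{L:conv},
\begin{equation}\label{E:norm}
\|Z(M,\alpha)\|_h=\exp\Bigl(-\frac2\pi W(M,h)\Bigr).
\end{equation}

Now let $\Gamma_\mu$ be the conjugates of $\Gamma$ by quasiconformal maps that depend holomorphically on a parameter $\mu$. The surfaces $X_\mu$ form a holomorphic family. In each rank one cusp we keep the generator equal to $n(1)$, so that $e^{\pm2\pi iz}$ are holomorphic coordinates at the punctures.

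\begin{prop}\label{P:hol}
If $\alpha_\mu$ is a holomorphic family of generic forms, then $Z(M_\mu,\alpha_\mu)$ is holomorphic in $\mu$.
\end{prop}
\begin{proof}
We work locally in $\mu$. Near each $q\in\dv\alpha_\mu$, choose a coordinate $z_q$ with $\alpha_\mu=c_qz_q^{n_q}dz_q$. In each end, choose the coordinate $z'=z+O(e^{-2\pi|y|})$ with $\alpha_\mu=c\,dz'$. These coordinates, and the nonzero constants $c_q$ and $c$, can be taken holomorphic in $\mu$.

By Proposition~\ref{P:metric} we may choose the metric freely. Take $h_\mu=e^{-2\ell}|\alpha_\mu|^2$, where $\ell$ is supported in these coordinate neighborhoods and is a fixed function of the coordinate in each. We require that $\ell=n_q\log|z_q|$ near $q$, and that $\ell=\log|\im z'|$ far in the ends. Then $e_q=c_q\,dz_q$ is a unit covector, and $\int\ell\,\kappa\,da$ is independent of $\mu$. Hence $\ve_{h_\mu}(\alpha_\mu)$ is holomorphic.

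Lift the $(1,0)$-vectors $v$ of the parameter space, complex linearly, to $(1,0)$-vector fields $\tilde v$ on the total space that annihilate $z_q$ and $z'$ near the support of $\ell$. Identify nearby fibers by the flow of $\tilde v+\bar{\tilde v}$, and cut the ends at $|\im z'|=R$. The flow preserves $\ell$ and ${*}d\ell$, so $\delta\eta=0$. Since $\alpha_\mu$ is holomorphic, its Lie derivative along $\bar{\tilde v}$ vanishes on the fibers. Thus $\delta\xi=e^{-\ell}L_{\tilde v}\alpha$, and~\eqref{E:var} converges locally uniformly to
\[
2i\int_Xe^{-\ell}\,\zeta\wedge L_{\tilde v}\alpha .
\]
This integral converges, because near the singular points and far in the ends the integrand is a constant multiple of $d\eta$. It is complex linear in $v$. So the ratio of $Z(M_\mu,\alpha_\mu)$ to $\ve_{h_\mu}(\alpha_\mu)$ is a $C^1$ function with complex linear differential.
\end{proof}

\begin{prop}\label{P:alpha}
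The vector $Z(M,\alpha)$ does not depend on $\alpha$.
\end{prop}
\begin{proof}
First fix the number of poles on each component. Then $\alpha\mapsto Z(M,\alpha)$ is a holomorphic map from a connected manifold to the line $\LL(X)$, by Proposition~\ref{P:hol}. Its norm is constant by~\eqref{E:norm}, so it is constant.

It remains to add a pole. Let $q\notin\dv\alpha$. Let $\alpha_1$ be a differential of the third kind with poles at $q$ and at a pole of $\alpha$ on the same component. For small $\epsilon\ne0$, the form $\alpha_\epsilon=\alpha+\epsilon\alpha_1$ is generic. It has a new pole at $q$ and a new zero $q_\epsilon\to q$. By Proposition~\ref{P:frame}, it suffices to show that the vectors $[s_r]$ defined by $\alpha_\epsilon$ tend to the one defined by $\alpha$.

Trivialize $P$ by $\alpha/|\alpha|$ over a small disc $U$ about $q$, and use this trivialization to choose the covectors at $q$ and $q_\epsilon$. Then $\ve_h(\alpha_\epsilon)\to\ve_h(\alpha)$. Outside $U$ the cycle $\fz_{\alpha_\epsilon}$ depends smoothly on $\epsilon$, also at $\epsilon=0$. So $\fz_{\alpha_\epsilon}-\fz_\alpha$ bounds the sum of a small homotopy, whose contribution tends to zero, and a chain $\fb'$ in $U\times\SO(3)$.

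Apply~\eqref{E:change} on $\fb'$, with the flat connection of the trivialization. Up to terms that tend to zero, the boundary term is bounded by a constant times the $L^1$ norm of $d\arg(\alpha_\epsilon/\alpha)$ on $U$, which also tends to zero. What remains is $\int_{\fb'}k^*\Xi$. The projection of $\partial\fb'$ to $\SO(3)$ consists of two hemispheres that cancel and a chain in the circle $\SO(2)$. Hence this integral lies in $2i\pi^2\Z$.
\end{proof}

We denote the common value by $Z(M)$. Theorem~\ref{M:B} follows from Propositions~\ref{P:frame}, \ref{P:metric} and~\ref{P:alpha}, together with~\eqref{E:norm}. Theorem~\ref{M:C}(a) follows from Proposition~\ref{P:hol}.

\begin{rmk}\label{R:conv}
Let $M$ be convex-cocompact, and let $s$ be any frame. The function $r\mapsto V_r(s)$ is continuous, so by~\eqref{E:B} it converges exactly when $[s_r]$ converges. The vector $[s_r]$ is continuous in the $C^1$ topology, since nearby sections are joined by a homotopy of small volume. If $s_r$ converges in $C^1$, then also $e^{-r}J(s_r)\to0$. So the limits in Theorems~A and~B of~\cite{Le} exist for all such frames, provided that $H$ and $\tau$ are evaluated on $s_r$.
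\end{rmk}

\subsection{Degeneration}
In this subsection, $X_R$ is cut along $|y|=R$.

\begin{dfn}\label{D:pinch}
Let $M_n=\Gamma_n\backslash\HH$ be geometrically finite without rank one cusps, with conformal boundary $X_n$. We say that the $M_n$ \emph{pinch} to $M$ if there are isomorphisms $\rho_n\colon\Gamma\to\Gamma_n$, converging to the inclusion, such that the following hold for each large $R$ and all sufficiently large $n$.
\begin{enumerate}
\item[(a)] There are embeddings $X_R\to X_n$ with $\rho_n$-equivariant lifts that converge smoothly to the identity.
\item[(b)] For each rank one cusp, let $g_n$ be the image of its generator, and let $T_n=(\hat\C\setminus\mathrm{Fix}\,g_n)/\langle g_n\rangle$. The torus $T_n$ is the union of an annulus converging to $\{|y|\le R\}/\Z$ and a complementary annulus, the \emph{neck}. The surface $X_n$ is the union of the image of $X_R$ and the necks.
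\end{enumerate}
\end{dfn}

\noindent We say that meromorphic forms $\alpha_n$ on $X_n$ converge to $\alpha$ if their lifts converge on compact subsets of $\Omega$, and they have no poles on the necks for large $R$. In a holomorphic family of curves that acquire nodes, symbols of such forms are local frames for the Deligne pairing of the dualizing sheaf. So the following statement is the continuity asserted in Theorem~\ref{M:C}(b).

\begin{prop}\label{P:pinch}
Let $M_n$ pinch to $M$. Let $\alpha_n\to\alpha$ and $\alpha_n'\to\alpha'$, where $\alpha$ and $\alpha'$ are generic and have disjoint divisors. Then
\[
Z(M_n)/\langle\alpha_n,\alpha'_n\rangle\longrightarrow Z(M)/\langle\alpha,\alpha'\rangle .
\]
\end{prop}
\begin{proof}
Let $\lambda_n\to0$ be the complex length of $g_n$. Let $\varpi_n$ be the holomorphic form on $T_n$ dual to the vector field $\log g_n$. Then $\varpi_n\to dz$ on compact subsets of $\C$. If $R$ and then $n$ are large, $\alpha_n/(c\varpi_n)$ is close to $1$ on the boundary of the neck. By the maximum principle it is close to $1$ on the whole neck. In particular, $\alpha_n$ is generic.

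Take $h=|dz|^2/y^2$ in the ends. Let $h^R$ equal $h$ on $X_R$ and $R^{-2}|dz|^2$ for $|y|\ge2R$, with an interpolation of the form $e^{2\phi(y/R)}R^{-2}|dz|^2$. Choose conformal metrics $h_n$ on $X_n$ that converge to $h^R$ on $X_{3R}$ and equal $R^{-2}|\varpi_n|^2$ on the rest of the necks, starting from $|y|=\frac52R$.

Consider the cycle that defines $Z(M_n,h_n,\alpha_n)$. Beyond $|y|=3R$, replace the phase of $\alpha_n$ by that of $c\varpi_n$, interpolating where $h_n$ is flat. This does not change the integral, since $\Xi=-i\eta\wedge d\eta$ vanishes over the flat part. The cycle now has the form $\fz'_n+2\sum\mathfrak t_n$, with one torus $\mathfrak t_n$ for each rank one cusp. The torus consists of the Epstein frames of $R^{-2}|\varpi_n|^2$ in the direction $c\varpi_n$, over all of $T_n$. The cycle $\fz_n'$ contains, with reversed orientation, the part of $2\mathfrak t_n$ over the short annulus $|y|\le3R$.

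As $n\to\infty$, the cycles $\fz_n'$ converge smoothly to a cycle for $(M,h,\alpha)$ that is closed up by thin annuli of scale $R$. This is a cycle $\fz_R$. By perturbing $\fc_R$ we obtain chains bounding $\fz'_n$ whose integrals converge to $\int_{\fc_R}\Xi$.

The torus $\mathfrak t_n$ is an orbit of the centralizer of $g_n$. After a conjugation, $g_n=a(\lambda_n)$ and $\mathfrak t_n=\{a(w)g\}_{w\in\C}$ for some $g\in G$. Moving $g$ to the identity sweeps out a chain that is fibered by holomorphic curves, on which the $(3,0)$-form $\Xi$ vanishes. For $g=1$, twice the torus bounds the solid torus $\{a(u\lambda_n)k:u\in[0,1],\,k\in\mathbb D\}$. By~\eqref{E:cap}, the contribution of $2\mathfrak t_n$ is $\pm\pi\lambda_n$, which tends to zero.

Finally, the integral in~\eqref{E:unit} for $h_n$ converges to the one for $h^R$. The latter differs from the one for $h$ by $O(R^{-1}\log R)$. So $Z(M_n)/\langle\alpha_n,\alpha_n'\rangle$ has a limit, equal to
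\[
\exp\Bigl(-\frac1\pi\int_{\fc_R}\Xi+O(R^{-1}\log R)\Bigr)\,\ve_h(\alpha)/\langle\alpha,\alpha'\rangle .
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\subsection{A numerical invariant}
We use the following theorem of Deligne~\cite{De}. For compact Riemann surfaces of a given genus $g$ there is an isomorphism
\[
\mathcal D\colon\bigl(\det H^0(X,K)\bigr)^{\otimes12}\to\langle K,K\rangle,
\]
natural in $X$ and holomorphic in families. If $\nu=\nu_1\wedge\dots\wedge\nu_g$ and $N$ is the Gram matrix of the forms $\nu_j$, then for every conformal metric $h$,
\begin{equation}\label{E:Del}
\|\mathcal D(\nu^{12})\|_h^2=c_g\Bigl(\frac{\mathrm{Area}(h)\det N}{\det'\Delta_h}\Bigr)^{12},
\end{equation}
where $c_g$ depends only on $g$. Deligne's isomorphism is canonical up to a universal sign, which we fix once and for all. For disconnected $X$ we take the tensor product over the components.

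\begin{proof}[Proof of Corollary~\ref{M:D}]
By Poincar\'e duality, the kernel of $H_1(X;\Z)\to H_1(M;\mathbb Q)$ is a Lagrangian sublattice. By the Riemann bilinear relations, a basis of this lattice has a dual basis $(\nu_j)$ of holomorphic $1$-forms. Their exterior product $\nu$ is determined by $M$ up to sign, and it is holomorphic in families. Define
\[
F(M)=Z(M)/\mathcal D(\nu^{12}).
\]
This is holomorphic by Theorem~\ref{M:C}(a), and~\eqref{E:D} follows from~\eqref{E:norm} and~\eqref{E:Del}. By Theorem~\ref{M:B}, for any $h$ and any constant frame $s$,
\[
-\frac1{2\pi}\arg F(M)\equiv\CS^{\mathrm R}(M,h,s)-\frac1{2\pi}\arg\bigl([s^\infty]/\mathcal D(\nu^{12})\bigr)\pmod\Z .
\]
The last term involves only the boundary and the Lagrangian sublattice.
\end{proof}

\appendix

\section{Lemmas and proofs}

\subsection{A proof of Lemma~\ref{L:fol}}\label{A:fol}
Put $\varrho=e^{-r}$, $p=\varphi_z$ and $T=\varrho e^{-\varphi}$. The base point of $\Ep_r$ is
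\[
\Bigl(z+\frac{\bar p\,T^2}{1+|p|^2T^2},\ \frac{T}{1+|p|^2T^2}\Bigr).
\]
As a function of $(z,\varrho)$, this is a smooth map $X\times[0,\infty)\to M\cup X$. It is the identity on $X$ and has invertible differential there. So it is a collar for small $\varrho$ over any compact part of $X$.

In an end, rescale a neighborhood of a point with $|y|=R$ by $1/R$. The functions $Rp$ and $\varphi+\log R$ are then bounded together with all derivatives, uniformly in $R$. Hence the inverse function theorem applies for $\varrho\le\varrho_0$, with $\varrho_0$ independent of $R$. The horizontal displacement is $O(\varrho^2R)$, and the height is comparable to $\varrho R$. So the map is an embedding for small $\varrho$, and the complement $C_r$ of the collar lies in a cone $t\ge c_r|y|$. The part of this cone with $y^2+t^2>R_0^2$ has finite volume modulo $x\mapsto x+1$.

The same estimates show, for $r_0$ large, that $y^2+t^2=R^2$ meets $S_r$ in two curves that are graphs over $x$, with slope $O(R^{-\infty})$. Finally,
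\[
|\zeta|/|\xi|\le e^{-2\varphi}\bigl(|\varphi_{zz}-\varphi_z^2|+|\varphi_{z\bar z}|\bigr)
\]
is bounded. The claims about $S_r$ follow from~\eqref{E:dict}, since $h$ has finite area.\qed

\subsection{Thin annuli}
\begin{lem}\label{L:thin}
If two thin annuli of scale $R$ have the same boundary, then twice their difference bounds a chain on which the integral of $\Xi$ is $O(1/R)$.
\end{lem}
\begin{proof}
If necessary, insert a thin annulus that merely reparametrizes a boundary curve. The two annuli then form a torus $n(x)a(-\log R)f(u,x)$, where $u$ runs over a circle. Move $f(u,x)$ to $f(u,0)$ along geodesics of $G$, which have length $O(1/R)$. The loop $f(\cdot,0)$ has bounded length and lies in a fixed compact set. Since $\pi_1G=\Z/2$, this loop traversed twice can be contracted by a homotopy with bounded derivatives. The two homotopies form a solid torus on which $A(\partial_x)=O(1/R)$, while $A$ is bounded in the other two directions.
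\end{proof}

\noindent The part of the Epstein frames of $\alpha/|\alpha|$ between two cuts of scale $R$ is itself a thin annulus. So the lemma also covers a change of the cuts in~\eqref{E:Z}.

\end{document}
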